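\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\InqB}{\mathsf{InqB}}
\newcommand{\Seed}{\mathcal{S}}
\newcommand{\LS}{L_{\Seed}}
\newcommand{\Adm}{\mathcal{A}_{\Seed}}
\newcommand{\GS}{\mathcal{G}_{\Seed}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\psub}{\sqsubset}
\newcommand{\seq}{\Rightarrow}
\newcommand{\NEXP}{\textup{\textsc{NExpTime}}}
\newcommand{\coNEXP}{\textup{\textsc{coNExpTime}}}

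\title{Decidable Maximal Logics with the Disjunction Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics based on team semantics are typically not closed under uniform
substitution. The substitution-closed part of basic inquisitive logic is
Medvedev's logic, the standard example of an intermediate logic that is maximal
among those with the disjunction property. This logic has recently turned out to
be undecidable. We prove that a maximal logic with the disjunction property can
nevertheless be decidable. Our logics are defined by a variant of team semantics
in which a team is only required to contain subteams that are very small compared
with itself. Each of them is \coNEXP-complete and has a terminating labelled
sequent calculus. The semantics can be chosen to coincide with that of
inquisitive logic over any given finite set of atoms, and the intersection of all
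our logics is intuitionistic logic.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we construct decidable intermediate logics that are maximal among
those with the disjunction property. An intermediate logic has the
\emph{disjunction property}, or is \emph{constructive}, if it contains one of
$\varphi$ and $\psi$ whenever it contains $\varphi\vee\psi$.
{\L}ukasiewicz~\cite{luk} conjectured that intuitionistic logic ($\IPC$) is the
only such logic. After Kreisel and Putnam~\cite{kp} had refuted the conjecture,
attention turned to the \emph{maximal} constructive logics, to which no axiom can
be added without losing the property. There is more than one of
them~\cite{kirk}, and in fact there are continuum many~\cite{chagrov,fm93}. The
best known is Medvedev's logic of finite problems ($\ML$), whose maximality is due
to Levin~\cite{levin} and Maksimova~\cite{maksimova}. Ferrari and
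Miglioli~\cite{fm95} described infinitely many others by classes of Kripke
frames. For surveys, see~\cite{cz91} and \cite[Chapter~15]{cz97}.

This subject is closely tied to the proof theory of team logics. Basic
inquisitive logic ($\InqB$, from~\cite{cr}) and the propositional dependence
logics of~\cite{yv} are decidable, and Barbero, Girlando, M\"uller and
Yang~\cite{bgmy} give terminating labelled calculi for four such logics over any
finite set of atoms. These logics, however, are not closed under uniform
substitution, which is a principal obstacle to treating them by standard
proof-theoretic methods~\cite{aiy}. The formulas all of whose substitution
instances belong to $\InqB$ are exactly the theorems of $\ML$~\cite{cr}.

Whether $\ML$ is decidable was a long-standing problem
\cite[Problem~16.3]{cz97}. It was recently answered in the negative by Almeida
and Knudstorp~\cite{ak} and by Pawlowski~\cite{pawlowski}, so that $\ML$ has no
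effective calculus at all. This leaves the question whether \emph{any} maximal
constructive logic has one. As far as we know, none has been shown to be
decidable, or even recursively axiomatizable.

We answer this question positively. We define a family of logics $\LS$, each
determined by a finite amount of data $\Seed$, and show that every $\LS$ is
maximal constructive (Theorem~\ref{thm:max}) and \coNEXP-complete
(Theorem~\ref{thm:dec}). Such logics are plentiful
(Theorem~\ref{thm:approx}). For any finite set of atoms, $\Seed$ can be chosen so
that our semantics over these atoms is ordinary team semantics. Any constructive
logic whatsoever agrees with some $\LS$ on a prescribed finite set of formulas
with doubly negated atoms. Finally, $\IPC$ is the intersection of the logics
$\LS$. Thus, although $\IPC$ is not maximal, it consists of exactly the
principles common to all maximal constructive logics.

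The difficulty is that maximality and decidability make opposite demands.
Maximality calls for every frame of the logic to reappear inside every
sufficiently large one. Decidability calls for a way of shrinking countermodels.
Ordinary teams meet the first demand, since every subset of a team is a subteam,
but they are rigid enough to encode tilings. Our solution is to \emph{delay} the
first demand: a configuration of size $t$ has to occur only in teams of size at
least $N_t$, where $N_t$ grows rapidly. Every configuration is still forced
eventually. At the same time, the gap between $N_t$ and $N_{t+1}$ leaves room to
rebuild a countermodel before any new requirement comes into force.

Several of our tools are known. Negative variants were used to study maximal
constructive logics in~\cite{mmoqu,fm95}. Our nested teams are a presentation of
the universal model for valuations that are stable under double negation
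(cf.~\cite{gq}), and the formulas defining them are adapted from de
Jongh~\cite{dejongh}. The last step of the maximality proof follows the argument
for $\ML$ (see~\cite{prenosil}), and the lower bound adapts a reduction of
Virtema~\cite{virtema}. The new ingredients are the delayed closure condition
(Definition~\ref{def:adm}) and the small model construction for it
(Lemma~\ref{lem:small}).

We proceed as follows. Section~\ref{sec:prelim} fixes terminology, and
Section~\ref{sec:teams} defines our logics. Section~\ref{sec:struct} treats the
closure properties of their frames, and Section~\ref{sec:max} proves maximality.
Section~\ref{sec:search} contains the decision procedure and the labelled
calculi. Section~\ref{sec:approx} compares our logics with $\InqB$, $\IPC$ and
other constructive logics. Two longer verifications are given in appendices.

\section{Preliminaries}\label{sec:prelim}

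We first collect the standard notions that we need; see~\cite{cz97,cr} for
background. Formulas are built from a countably infinite set of atoms by the
grammar
\[
\varphi ::= p \mid \bot \mid \varphi\wedge\varphi \mid \varphi\vee\varphi
\mid \varphi\to\varphi ,
\]
and $\neg\varphi$ abbreviates $\varphi\to\bot$. In the terminology of team
semantics, our $\vee$ is the \emph{global} (or \emph{inquisitive}) disjunction.
Tensor disjunction appears only in Proposition~\ref{prop:tensor}.

A \emph{frame} is a non-empty poset in which every set
$\dn x:=\{y\mid y\le x\}$ is finite. We orient frames as teams are oriented, so
truth persists \emph{downwards}. A \emph{valuation} $V$ assigns a downward closed
set (a \emph{downset}) to each atom. We put $x\models_V p$ iff $x\in V(p)$. The
formula $\bot$ holds nowhere, $\wedge$ and $\vee$ are evaluated pointwise, and
\[
x\models_V\varphi\to\psi \quad\text{iff}\quad
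\text{every $y\le x$ that satisfies $\varphi$ also satisfies $\psi$.}
\]
Note that $x$ satisfies $\neg\neg\varphi$ iff all minimal points below $x$
satisfy $\varphi$. A formula is \emph{valid} on a frame if it holds at all points
under all valuations. The logic $\IPC$ is valid on all frames and is complete for
finite trees, whose roots are here their greatest elements.

A map $h$ between frames is a \emph{p-morphism} if $h[\dn x]=\dn h(x)$ for all
$x$. If $V$ is a valuation on the target of a p-morphism $h$ and
$V'(p):=h^{-1}[V(p)]$, then $x\models_{V'}\varphi$ iff $h(x)\models_V\varphi$.

An \emph{intermediate logic} is a set of classical tautologies that contains
$\IPC$ and is closed under modus ponens and uniform substitution. It is
\emph{maximal constructive} if it is constructive and no constructive
intermediate logic properly contains it. Let $\varphi^\circ$ result from
$\varphi$ by replacing each atom $p$ with $\neg\neg p$. The \emph{negative
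variant} of an intermediate logic $L$ is
$L^\neg:=\{\varphi\mid\varphi^\circ\in L\}$. This set contains $L$, consists of
classical tautologies and is closed under modus ponens. It has the disjunction
property if $L$ does.

The logic $\ML$ consists of the formulas valid on the frames of all non-empty
subsets of a finite set, ordered by inclusion. The logic $\KP$ extends $\IPC$ by
the Kreisel--Putnam axiom
$(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r)$. It is known that
$\InqB=\KP^\neg=\ML^\neg$~\cite{cr}. The following results are needed only for
the comparison at the end of Section~\ref{sec:approx}.

\begin{theorem}[\cite{levin,maksimova,ak,pawlowski}]\label{thm:known}
The logic $\ML$ is the greatest constructive logic containing $\KP$. It is
undecidable.
\end{theorem}

\section{Nested Teams}\label{sec:teams}

An ordinary team is determined by its elements. We now introduce teams that also
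specify which subteams they have. Fix a countably infinite set $\Omega$ of
\emph{worlds}, regarded as objects that are not sets and have no elements.

\begin{definition}[Nested Teams]\label{def:nested}
Write $u\psub w$ for $u\in w$, and $u\sub w$ for ``$u\in w$ or $u=w$''. The set
$\U$ of \emph{nested teams} is generated by the following clauses.
\begin{enumerate}
\item Every world is a nested team.
\item A finite non-empty set of nested teams is a nested team, provided that it
is downward closed and has no greatest element with respect to $\sub$.
\end{enumerate}
\end{definition}

Thus $(\U,\sub)$ is a frame whose minimal points are the worlds. If $u\sub w$, we
call $u$ a \emph{subteam} of $w$. A nested team other than a world is literally
the set of its proper subteams. The \emph{size} of $w$ is $\sz{w}:=|\dn w|$, and
its \emph{base} is the non-empty set $b(w):=\Omega\cap\dn w$. For
$X\subseteq\Omega$, let $\U(X):=\{w\in\U\mid b(w)\subseteq X\}$. Given a finite
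non-empty downset $D\subseteq\U$, let $\langle D\rangle$ be the greatest element
of $D$ if there is one, and $D$ itself otherwise. In both cases,
\begin{equation}\label{eq:bracket}
\langle D\rangle\in\U,\qquad
\dn\langle D\rangle=D\cup\{\langle D\rangle\},\qquad
b(\langle D\rangle)=D\cap\Omega .
\end{equation}

Each finite non-empty $T\subseteq\Omega$ determines an \emph{ordinary team}
$[T]\in\U$, where $[\{a\}]:=a$ and
$[T]:=\{[T']\mid\emptyset\ne T'\subsetneq T\}$ for $|T|\ge2$. An induction on
size shows that, for distinct worlds $a$ and $a'$, the only members of
$\U(\{a,a'\})$ are $a$, $a'$ and $\{a,a'\}$. With three worlds, new teams appear.
For example, the nested team $\{a,a',a''\}$ has no subteam with a two-element
base.

\begin{lemma}[Collapse]\label{lem:collapse}
Every map $c$ from the minimal points of a frame $F$ to $\Omega$ extends to a
unique p-morphism $\hat c:F\to\U$. The base of $\hat c(x)$ is the image under $c$
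of the set of minimal points below $x$.
\end{lemma}

\begin{proof}
For non-minimal $x$, recursively put $D_x:=\{\hat c(y)\mid y<x\}$ and
$\hat c(x):=\langle D_x\rangle$. By induction, $D_x=\bigcup_{y<x}\dn\hat c(y)$ is
a downset. Hence \eqref{eq:bracket} gives $\dn\hat c(x)=\hat c[\dn x]$ as well as
the claim about bases.

For uniqueness, let $h$ be a p-morphism that agrees with $\hat c$ strictly below
a non-minimal point $x$. Then $\dn h(x)=D_x\cup\{h(x)\}$. If $h(x)\in D_x$, then
$h(x)$ is the greatest element of $D_x$. Otherwise, $D_x$ is the set of proper
subteams of $h(x)$, so $h(x)=D_x$ and $D_x$ has no greatest element. In either
case, $h(x)=\langle D_x\rangle$.
\end{proof}

In particular, a map $f:X\to\Omega$ on a set of worlds, injective or not,
extends to a p-morphism $\hat f:\U(X)\to\U$, which we call a \emph{renaming}. We
have $b(\hat fw)=f[b(w)]$ and $\sz{\hat fw}\le\sz{w}$. By uniqueness, $\hat fw$
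depends only on the restriction of $f$ to $b(w)$, and the passage from $f$ to
$\hat f$ respects identities and composition. Consequently, if $f$ is injective,
then $\hat f$ maps $\dn w$ isomorphically onto $\dn\hat fw$.

\begin{definition}[Seed]
A \emph{seed} is a set $\Seed\subseteq\U$ that contains $\Omega$, is closed under
subteams and renamings, and whose members have bounded size. We write $s$ for the
largest size of a member of $\Seed$.
\end{definition}

The simplest seed is $\Omega$, and it already suffices for the existence of a
decidable maximal constructive logic. Other seeds will be used in
Section~\ref{sec:approx}. Until then, $\Seed$ is arbitrary but fixed. Define
\[
N_0:=2,\qquad N_{t+1}:=N_t^{\,2t+2}.
\]
Then $N_t=2^{2^t t!}$, so $N_t>t$ and $N_t\ge2^{t^2}$. The \emph{threshold} of a
nested team $u$ is $\theta(u):=0$ if $u\in\Seed$, and $\theta(u):=N_{\sz{u}}$
otherwise.

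\begin{definition}[Admissible Teams]\label{def:adm}
A nested team $w$ is \emph{admissible} if either $w\in\Seed$ or both of the
following hold:
\begin{itemize}
\item[(A1)] every $u\psub w$ is admissible;
\item[(A2)] if $u$ is admissible, $b(u)\subseteq b(w)$ and $\theta(u)\le\sz{w}$,
then $u\sub w$.
\end{itemize}
We write $\Adm$ for the frame of admissible teams, and $\LS$ for the set of
formulas valid on $\Adm$.
\end{definition}

This is a definition by recursion on size: a team $u$ with $\theta(u)\le\sz{w}$
either belongs to $\Seed$, and is then admissible outright, or is smaller than
$w$. Clearly, $\Adm$ is a downset of $\U$. Since validity refers to arbitrary
valuations, $\LS$ is closed under substitution and is an intermediate logic.

\section{Structural Properties}\label{sec:struct}

In this section, we show that admissible teams are closed under renamings and
have admissible upper bounds. The disjunction property will follow.

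\begin{lemma}[Renaming]\label{lem:rename}
If $w$ is admissible, then so is every renaming $\hat fw$ of $w$.
\end{lemma}

\begin{proof}
By induction on $\sz{w}$. We may assume that $\hat fw\notin\Seed$. Then
$w\notin\Seed$, so $w$ satisfies (A1) and (A2). Every proper subteam of $\hat fw$
is the image of a proper subteam of $w$. Hence $\hat fw$ satisfies (A1) by the
induction hypothesis.

For (A2), let $u$ be admissible with $b(u)\subseteq f[b(w)]$ and
$\theta(u)\le\sz{\hat fw}\le\sz{w}$. Choose $g:b(u)\to b(w)$ such that $f\circ g$
is the identity. If $u\in\Seed$, then $\hat gu\in\Seed$. Otherwise
$\sz{u}<\sz{w}$, and the induction hypothesis applies to $u$. In both cases,
$\hat gu$ is admissible and $\theta(\hat gu)\le\theta(u)\le\sz{w}$. By (A2) for
$w$, we get $\hat gu\sub w$, and therefore $u=\hat f\hat gu\sub\hat fw$.
\end{proof}

For $t\ge s$ and a finite non-empty $X\subseteq\Omega$, let $R_t(X)$ be the set
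of admissible teams in $\U(X)$ of size at most $t$. It is a downset, and
$R_t(X)\cap\Omega=X$.

\begin{lemma}\label{lem:gap}
Let $t\ge s$.
\begin{enumerate}
\item At most $N_t|X|^t$ members of $\U(X)$ have size $\le t$. In particular,
$|R_t(X)|\le N_t|X|^t$.
\item If $w$ is admissible and $\sz{w}\ge N_t$, then $R_t(b(w))\subseteq\dn w$.
\item If $\sz{w}<N_{t+1}$, all proper subteams of $w$ are admissible and
$R_t(b(w))\subseteq\dn w$, then $w$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in\U(X)$ have size at most $t$. Add a chain above $\dn u$ to obtain a
poset with exactly $t$ points. The collapse along the identity on $b(u)$ sends its
top to $u$. Thus $u$ is determined by an order on $\{1,\dots,t\}$ and a map from
its minimal points to $X$. There are at most $2^{t^2}|X|^t\le N_t|X|^t$ such
pairs.

(ii) Since $\sz{w}>s$, the team $w$ satisfies (A2). Every $u\in R_t(b(w))$ has
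$\theta(u)\le N_t\le\sz{w}$.

(iii) If $\theta(u)\le\sz{w}<N_{t+1}$, then $\sz{u}\le t$, whether or not
$u\in\Seed$. Hence (A2) holds.
\end{proof}

\begin{lemma}[Upper Bounds]\label{lem:upper}
For admissible $w_1,\dots,w_k$ with $k\ge1$, there is an admissible $w$ such that
$w_1,\dots,w_k\sub w$ and $b(w)=b(w_1)\cup\dots\cup b(w_k)$.
\end{lemma}

\begin{proof}
Let $D:=\bigcup_i\dn w_i$ and $X:=D\cap\Omega$. Choose $t\ge s$ with
$N_t\ge|D|$, and put $w:=\langle D\cup R_t(X)\rangle$. Then $b(w)=X$ and
$\sz{w}\le N_t+N_t^{t+1}+1<N_{t+1}$. So $w$ is admissible by
Lemma~\ref{lem:gap}(iii).
\end{proof}

\begin{theorem}[Disjunction Property]\label{thm:dp}
The logic $\LS$ is constructive.
\end{theorem}

\begin{proof}
For $i=1,2$, suppose that $\varphi_i$ fails at an admissible team $w_i$ under a
valuation $V_i$ on $\dn w_i$. By Lemma~\ref{lem:rename}, we may apply an
injective renaming to make $b(w_1)$ and $b(w_2)$ disjoint. Then $\dn w_1$ and
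$\dn w_2$ are disjoint, so $V(p):=V_1(p)\cup V_2(p)$ defines a valuation on
$\Adm$ that restricts to $V_i$ on $\dn w_i$. Under $V$, the formula
$\varphi_1\vee\varphi_2$ fails at the upper bound given by
Lemma~\ref{lem:upper}.
\end{proof}

\section{Maximality}\label{sec:max}

To prove maximality, we pass to the negative variant of $\LS$, in which atoms
behave as they do in team semantics. Let $P$ be a finite non-empty set of atoms,
and identify the classical valuations $P\to\{0,1\}$ with the members of a set $X$
of $2^{|P|}$ worlds. The \emph{team valuation} on $\U(X)$ makes $p\in P$ true at
$u$ iff $a(p)=1$ for all $a\in b(u)$. We write $u\Vdash\varphi$ for satisfaction
under this valuation. On ordinary teams, this is the semantics of $\InqB$, with
the empty team omitted. For $a\in X$, let $\alpha_a$ be the conjunction of the
literals over $P$ that are true at $a$. Then
\[
u\Vdash\alpha_a\ \text{ iff }\ u=a,\qquad\qquad
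u\Vdash\neg\alpha_a\ \text{ iff }\ a\notin b(u).
\]

\begin{lemma}\label{lem:negative}
Let $\varphi$ be a formula over $P$.
\begin{enumerate}
\item $\varphi\in\LS^\neg$ iff $u\Vdash\varphi$ for all admissible $u\in\U(X)$.
\item $\varphi\in\IPC^\neg$ iff $u\Vdash\varphi$ for all $u\in\U(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the team valuation, $p$ and $\neg\neg p$ hold at the same teams, and hence
so do $\varphi$ and $\varphi^\circ$. This gives the implications from left to
right.

Conversely, let $V$ be a valuation on a frame $F$, and let $c$ send each minimal
point to the classical valuation of $P$ that it determines. By
Lemma~\ref{lem:collapse}, $x\models_V\neg\neg p$ iff $\hat c(x)\Vdash p$. As
$\hat c$ is a p-morphism, $x\models_V\varphi^\circ$ iff
$\hat c(x)\Vdash\varphi$. This proves (ii). If $F=\Adm$, then $\hat c$ is a
renaming, so its values are admissible by Lemma~\ref{lem:rename}. This proves~(i).
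\end{proof}

\begin{lemma}[Definability]\label{lem:define}
For every $u\in\U(X)$, there are formulas $\chi_u$ and $\xi_u$ over $P$ such
that, for all $z\in\U(X)$,
\[
z\Vdash\chi_u\ \text{ iff }\ z\sub u,\qquad\qquad
z\Vdash\xi_u\ \text{ iff }\ u\not\sub z.
\]
\end{lemma}

\begin{proof}
By induction on $\sz{u}$. For a world $a$, take $\chi_a:=\alpha_a$ and
$\xi_a:=\neg\alpha_a$. If $u$ is not a world, put
\[
\delta:=\bigvee_{v\psub u}\chi_v,\qquad
\varepsilon:=\bigvee_{v\psub u}\xi_v,\qquad
\chi_u:=\neg\neg\delta\wedge(\varepsilon\to\delta),\qquad
\xi_u:=\chi_u\to\delta .
\]
By the induction hypothesis, $z\Vdash\delta$ iff $z\psub u$. Moreover,
$z\nVdash\varepsilon$ iff every $v\psub u$ is a subteam of $z$. It follows that
$\chi_u$ holds at $u$, and hence at all its subteams.

For the converse, we show by induction on $\sz{z}$ that $z\Vdash\chi_u$ implies
$z\sub u$. By persistence and the inner induction hypothesis, all proper subteams
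of $z$ lie in $\dn u$. If $z\Vdash\delta$, we are done. Otherwise, $z$ is not a
world, because $z\Vdash\neg\neg\delta$. Also $z\nVdash\varepsilon$, so every
$v\psub u$ is a subteam of $z$, and it is a proper one since $z\nVdash\delta$.
Thus $u\subseteq z\subseteq u\cup\{u\}$ as sets. Since $z$ has no greatest
element, $z=u$.

Finally, $z\nVdash\xi_u$ iff some subteam of $z$ satisfies $\chi_u$ but not
$\delta$, that is, iff $u\sub z$.
\end{proof}

\begin{theorem}[Maximality]\label{thm:max}
The logic $\LS$ is maximal constructive.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dp}, $\LS$ is constructive. Let $L\supseteq\LS$ be a
constructive logic and let $\varphi\notin\LS$. We show that $\varphi\notin L$.

Take an admissible $w$ and a valuation $V$ on $\dn w$ with
$w\not\models_V\varphi$. Choose $P$ and $X$ as above, with $b(w)\subseteq X$ and
$|X|>\max(s,N_{\sz{w}})$. Define a substitution by
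$\sigma(p):=\bigvee_{u\in V(p)}\chi_u$, where the empty disjunction is $\bot$. By
Lemma~\ref{lem:define}, $u\Vdash\sigma(p)$ iff $u\in V(p)$. Therefore
$w\nVdash\sigma\varphi$.

Let $z$ be any admissible team with $b(z)=X$. Since $\sz{z}\ge|X|$, we have
$z\notin\Seed$ and $\theta(w)\le\sz{z}$. By (A2), $w\sub z$, and so
$z\nVdash\sigma\varphi$. In other words, every admissible team in $\U(X)$ that
satisfies $\sigma\varphi$ omits some world of $X$. By
Lemma~\ref{lem:negative}(i),
\[
\Bigl(\sigma\varphi\to\bigvee_{a\in X}\neg\alpha_a\Bigr)
\in\LS^\neg\subseteq L^\neg .
\]
If $\varphi$ were in $L$, then $\sigma\varphi$ would be in $L\subseteq L^\neg$.
Modus ponens and the disjunction property would then give
$\neg\alpha_a\in L^\neg$ for some $a$. This is impossible, since $\neg\alpha_a$
is not a classical tautology.
\end{proof}

\section{Proof Search}\label{sec:search}

We now turn to decidability. The main step is to shrink an arbitrary countermodel
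to one whose size is bounded in terms of the refuted formula. The construction
uses only part of the admissibility condition, and it will be useful later to
isolate this part.

\begin{definition}
Let $t\ge s$. Call a nested team \emph{small} if its size is less than $N_t$, and
\emph{large} otherwise. A nested team $w$ is \emph{$t$-saturated} if every small
$u\sub w$ is admissible and every large $u\sub w$ satisfies
$R_t(b(u))\subseteq\dn u$.
\end{definition}

By Lemma~\ref{lem:gap}(ii), admissible teams are $t$-saturated for all $t\ge s$.

\begin{lemma}[Small Countermodels]\label{lem:small}
Let $\varphi$ have $n$ subformulas, and let $t\ge s$ satisfy $N_t\ge(n+1)^n$. If
$\varphi$ fails at a $t$-saturated team under some valuation, then it fails at an
admissible team of size less than $N_{t+1}$ under some valuation.
\end{lemma}

\begin{proof}
Let $w$ be $t$-saturated with $w\not\models_V\varphi$. If $w$ is small, there is
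nothing to prove, so assume that $w$ is large.

\emph{Step 1: selecting witnesses.} Build a tree of subteams of $w$, with root
$w$, as follows. Given a node $y$, consider each subformula $\psi\to\chi$ of
$\varphi$ such that $y$ satisfies neither $\psi\to\chi$ nor $\psi$. For each of
these, add a child $z\psub y$ that satisfies $\psi$ but not $\chi$. A node has at
most $n$ children, and a child satisfies strictly more subformulas of $\varphi$
than its parent. So the set $Y$ of teams occurring in the tree has at most
$1+n+\dots+n^n\le N_t$ members. It has the following property.
\begin{itemize}
\item[(W)] If $y\in Y$ refutes a subformula $\psi\to\chi$ of $\varphi$, then some
$z\in Y$ with $z\sub y$ satisfies $\psi$ but not $\chi$.
\end{itemize}
Indeed, if $y$ satisfies $\psi$, we can take $z=y$. Let $Y_0$ be the set of small
members of $Y$, and let $Y_1$ be the set of large ones.

\emph{Step 2: rebuilding the large witnesses.} To keep the rebuilt teams distinct,
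we give each of them some worlds of its own. For $y\in Y_1$, choose a set $C_y$
of $t+1$ worlds, in such a way that these sets are disjoint from one another and
from $b(w)$. For $y\in Y_1$, define
\begin{align*}
B_y&:=\bigcup\{C_z\mid z\in Y_1,\ z\sub y\}\ \cup\
      \bigcup\{b(z)\mid z\in Y_0,\ z\sub y\},\\
E_y&:=R_t(B_y)\ \cup\ \bigcup\{\dn z\mid z\in Y_0,\ z\sub y\},\\
y^*&:=E_y\cup\{z^*\mid z\in Y_1,\ z\psub y\},
\end{align*}
the last by recursion on size. Each $E_y$ is a downset of admissible teams, and
$E_z\subseteq E_y$ if $z\sub y$. For $y,z\in Y_1$, we have $C_y\subseteq B_z$ if
$y\sub z$, and $C_y\cap B_z=\emptyset$ otherwise. No member of $E_w$ has all of
$C_y$ in its base: the members of $R_t(B_w)$ have at most $t$ worlds, and the
other members have their bases in $b(w)$.

It follows by induction that $y^*$ is a nested team with base $B_y$. Indeed,
$y^*$ is a finite downset whose worlds are the elements of $B_y$. It has no
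greatest element, since none of its elements has all of $C_y$ in its base. The
same observations show that the teams $y^*$ are pairwise distinct and lie outside
$E_w$. Hence $\dn w^*$ is the disjoint union of $E_w$ and
$\{y^*\mid y\in Y_1\}$.

\emph{Step 3: admissibility.} Each member of $Y$ contributes at most $N_t$ worlds
to $B_w$, so $|B_w|\le N_t^2$. By Lemma~\ref{lem:gap}(i),
$|R_t(B_w)|\le N_t^{2t+1}$. Each member of $Y$ contributes fewer than $N_t$
further points to $\dn w^*$. Therefore
\[
\sz{w^*}\le N_t^{2t+1}+N_t^2<N_t^{2t+2}=N_{t+1}.
\]
Since $R_t(B_y)\subseteq\dn y^*$, an induction using Lemma~\ref{lem:gap}(iii)
shows that every $y^*$ is admissible. In particular, $w^*$ is admissible.

\emph{Step 4: transferring the valuation.} Let $f:\Omega\to\Omega$ map each $C_y$
into $b(y)$ and fix all other worlds. Then $f[B_y]\subseteq b(y)$ for all
$y\in Y_1$. Define $h$ on $\dn w^*$ by
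\[
h(u):=\hat fu\quad(u\in E_w),\qquad\qquad h(y^*):=y\quad(y\in Y_1).
\]
We claim that $h[E_y]\subseteq\dn y$ for $y\in Y_1$. On $\dn z$ with $z\in Y_0$,
the map $h$ is the identity. If $u\in R_t(B_y)$, then $\hat fu\in R_t(b(y))$ by
Lemma~\ref{lem:rename}, and so $\hat fu\sub y$ because $y$ is a large subteam of
the $t$-saturated team $w$. This proves the claim. Since $\hat f$ is order
preserving and $E_w$ is a downset, it follows that $h$ is an order-preserving map
from $\dn w^*$ to $\dn w$. Thus $V^*(p):=h^{-1}[V(p)]$ defines a valuation.

We show by induction on the subformulas $\gamma$ of $\varphi$ that, for all
$u\sub w^*$,
\[
u\models_{V^*}\gamma\quad\text{iff}\quad h(u)\models_V\gamma .
\]
Only the case $\gamma=\psi\to\chi$ needs an argument. If $h(u)$ satisfies
$\gamma$, then so does $u$, by the induction hypothesis and because $h$ preserves
order. Suppose that $h(u)$ refutes $\gamma$. It suffices to find $v\sub u$ such
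that $h(v)$ satisfies $\psi$ but not $\chi$.

\emph{Case 1:} $u\in E_w$. Since $\hat f$ is a p-morphism, $h[\dn u]=\dn h(u)$,
so such a $v$ exists.

\emph{Case 2:} $u=y^*$ with $y\in Y_1$. Take $z\sub y$ as in (W). Let $v:=z$ if
$z\in Y_0$, and $v:=z^*$ if $z\in Y_1$. In both cases, $v\sub y^*$ and $h(v)=z$.

This completes the induction. As $h(w^*)=w$, we obtain
$w^*\not\models_{V^*}\varphi$.
\end{proof}

Let $t(n)$ be the least $t\ge s$ with $N_t\ge(n+1)^n$, and put
$M_n:=N_{t(n)+1}$.

\begin{theorem}[Decidability]\label{thm:dec}
A formula with $n$ subformulas belongs to $\LS$ iff it is valid on $\dn w$ for
every admissible $w$ of size less than $M_n$, and $M_n=2^{O(n\log^3n)}$. The
logic $\LS$ is decidable. More precisely, it is \coNEXP-complete.
\end{theorem}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:small}. If $t=t(n)$ exceeds $s$, then
$2^{t-1}\le\log_2N_{t-1}<n\log_2(n+1)$. So $t=O(\log n)$, and
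$\log_2M_n=2t(2t+2)\log_2N_{t-1}=O(n\log^3n)$.

Membership in $\Seed$ and admissibility are invariant under injective renamings.
Up to such renamings, there are only finitely many nested teams of any given size,
and they can be listed effectively. In particular, $\Seed$ is described by a
finite table, and Definition~\ref{def:adm} is an algorithm for admissibility.
Hence $\LS$ is decidable. The complexity bounds are proved in
Appendix~\ref{app:complexity}.
\end{proof}

The bound $M_n$ also yields a terminating calculus in the style of
\cite[Section~6]{bgmy}. It takes over the role played there by the number of
valuations of a finite language. A \emph{labelled formula} is an expression
$w:\varphi$ with $w$ admissible. A \emph{sequent} $\Gamma\seq\Delta$ is a pair of
finite sets of labelled formulas. It is \emph{valid} if every valuation on $\Adm$
that makes all members of $\Gamma$ true makes some member of $\Delta$ true.
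Figure~\ref{fig:calculus} shows the calculus $\GS$. For each $n$, use
Lemma~\ref{lem:upper} to compute an admissible upper bound $\pi_n$ of all
admissible teams of size less than $M_n$ over some fixed set of $M_n$ worlds.

\begin{figure}[t]
\centering\small
\fbox{\begin{minipage}{0.95\textwidth}
\begin{gather*}
\frac{}{w:p,\Gamma\seq\Delta,u:p}\ (u\sub w)
\qquad\qquad
\frac{}{w:\bot,\Gamma\seq\Delta}
\\[1.5ex]
\frac{w:\varphi,\,w:\psi,\Gamma\seq\Delta}{w:\varphi\wedge\psi,\Gamma\seq\Delta}
\qquad\qquad
\frac{\Gamma\seq\Delta,w:\varphi\qquad\Gamma\seq\Delta,w:\psi}
     {\Gamma\seq\Delta,w:\varphi\wedge\psi}
\\[1.5ex]
\frac{w:\varphi,\Gamma\seq\Delta\qquad w:\psi,\Gamma\seq\Delta}
     {w:\varphi\vee\psi,\Gamma\seq\Delta}
\qquad\qquad
\frac{\Gamma\seq\Delta,w:\varphi,\,w:\psi}{\Gamma\seq\Delta,w:\varphi\vee\psi}
\\[1.5ex]
\frac{\Gamma\seq\Delta,u:\varphi\qquad u:\psi,\Gamma\seq\Delta}
     {w:\varphi\to\psi,\Gamma\seq\Delta}\ (u\sub w)
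\qquad\qquad
\frac{[\,u:\varphi,\Gamma\seq\Delta,u:\psi\,]_{u\sub w}}
     {\Gamma\seq\Delta,w:\varphi\to\psi}
\end{gather*}
The last rule has one premise for each $u\sub w$. The contexts may contain the
principal formula.
\end{minipage}}
\caption{The labelled calculus $\GS$.}\label{fig:calculus}
\end{figure}

\begin{theorem}[Soundness, Completeness and Termination]
A sequent is derivable in $\GS$ iff it is valid, and this is decided by a
terminating root-first proof search. A formula $\varphi$ with $n$ subformulas
belongs to $\LS$ iff ${}\seq\pi_n:\varphi$ is derivable.
\end{theorem}

\begin{proof}
The initial sequents are valid, and the rules preserve validity. In a root-first
search, keep all principal formulas, and apply a rule only if each premise
properly extends the conclusion. Only subformulas and subteams of those in the
root sequent can occur, so the search terminates. If it does not produce a
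derivation, it reaches a non-initial sequent $\Gamma\seq\Delta$ for which every
rule instance has a premise equal to its conclusion. Put
$V(p):=\bigcup\{\dn w\mid(w:p)\in\Gamma\}$. By induction on formulas, $V$ makes
all members of $\Gamma$ true and all members of $\Delta$ false. The base cases
hold because the sequent is not initial, and each inductive step uses the premise
just mentioned. Hence the root sequent is not valid.

The last claim follows from Theorem~\ref{thm:dec}, since every admissible team of
size less than $M_n$ can be injectively renamed to a subteam of $\pi_n$.
\end{proof}

In particular, both cut and uniform substitution are admissible in $\GS$.

\section{Approximation}\label{sec:approx}

So far, the seed has played no particular role. We now use it to prescribe the
behaviour of $\LS$ on a given finite set of atoms or formulas.

\begin{theorem}[Approximation]\label{thm:approx}
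Let $P$ be a finite non-empty set of atoms and $\Phi$ a finite set of formulas.
\begin{enumerate}
\item There is a seed $\Seed$ such that $\LS^\neg$ and $\InqB$ contain the same
formulas over $P$.
\item There is a seed $\Seed$ such that $\LS\cap\Phi=\IPC\cap\Phi$. Hence $\IPC$
is the intersection of all decidable maximal constructive logics.
\item For every constructive logic $L$, there is a seed $\Seed$ such that
$\LS^\neg\cap\Phi=L^\neg\cap\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Seed$ consist of the ordinary teams $[T]$ with $|T|\le2^{|P|}$. For any
map $f$ on worlds, $[T]\mapsto[f[T]]$ is a p-morphism, so it agrees with $\hat f$.
Thus $\Seed$ is a seed. We claim that every admissible $u$ with
$|b(u)|\le2^{|P|}$ belongs to $\Seed$. Let $u$ be a counterexample of least size.
Its proper subteams are ordinary, so they are subteams of $[b(u)]$. But
$[b(u)]\psub u$ by (A2). So $u$ has a greatest element, contrary to
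Definition~\ref{def:nested}. It follows that the admissible teams in
Lemma~\ref{lem:negative}(i) are precisely the ordinary non-empty teams over $P$.

(ii) Each $\varphi\in\Phi\setminus\IPC$ fails on a finite tree. By duplicating
subtrees, we may assume that every node other than a leaf has at least two
children. Distinct nodes then have distinct sets of leaves below them. If $c$
assigns distinct worlds to the leaves, the p-morphism $\hat c$ is therefore
injective, and so it is an isomorphism onto some $\dn w_\varphi$. Let $\Seed$
consist of all nested teams of size at most $m$, where $m\ge1$ bounds the sizes of
the teams $w_\varphi$. These teams are admissible, so no member of
$\Phi\setminus\IPC$ is in $\LS$.

(iii) See Appendix~\ref{app:approx}.
\end{proof}

In part (iii), the negative variants cannot be replaced by the logics themselves.
By Theorem~\ref{thm:known}, the only maximal constructive logic containing the
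Kreisel--Putnam axiom is the undecidable logic $\ML$. This also explains why we
have left out the tensor disjunction $\otimes$. The following schemes are valid
in ordinary team semantics for arbitrary formulas. The first three occur among
the tensor axioms in~\cite{bgmy}.
\begin{gather*}
(\varphi\to\psi)\to(\varphi\otimes\chi\to\psi\otimes\chi),\qquad
\varphi\otimes\psi\to\psi\otimes\varphi,\\
\varphi\otimes(\psi\vee\chi)\to(\varphi\otimes\psi)\vee(\varphi\otimes\chi),
\qquad \varphi\otimes\bot\to\varphi,\qquad
\neg\varphi\otimes\neg\neg\varphi .
\end{gather*}

\begin{proposition}\label{prop:tensor}
No maximal constructive logic other than $\ML$ can be conservatively extended by
a connective $\otimes$ satisfying these five schemes.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}, it suffices to derive the Kreisel--Putnam axiom from
the schemes intuitionistically. Assume $\neg p\to q\vee r$. From
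$\neg p\otimes\neg\neg p$, we obtain $(q\vee r)\otimes\neg\neg p$, and hence
$(\neg\neg p\otimes q)\vee(\neg\neg p\otimes r)$. Under the further assumption
$\neg p$, we have $\neg\neg p\to\bot$, so $\neg\neg p\otimes q$ yields
$\bot\otimes q$ and then $q$. Thus the first disjunct implies $\neg p\to q$.
Likewise, the second implies $\neg p\to r$.
\end{proof}

Being decidable, our logics are recursively axiomatizable. This cannot be
improved to a finite axiomatization.

\begin{proposition}\label{prop:nonfa}
No logic $\LS$ is finitely axiomatizable over $\IPC$.
\end{proposition}

\begin{proof}
Suppose that $\LS$ is axiomatized by a single formula with $n$ subformulas, and
let $t:=t(n)$. By Lemma~\ref{lem:small}, this formula, and hence all of $\LS$, is
valid on $\dn w$ for every $t$-saturated $w$. By Lemma~\ref{lem:upper}, there is
an admissible $u$ with $|b(u)|=t+1$. Choose $P$ and $X$ as in
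Section~\ref{sec:max}, with $b(u)\subseteq X$ and $|X|>N_{\sz{u}}$. By (A2), every
admissible team with base $X$ has $u$ as a subteam. Hence
$\psi:=\xi_u\to\bigvee_{a\in X}\neg\alpha_a$ belongs to $\LS^\neg$.

Now consider $w:=\langle R_t(X)\rangle$. Its base is $X$, and its proper subteams
are admissible and have size at most $t$. So $w$ is $t$-saturated and
$u\not\sub w$. Therefore $w\nVdash\psi$, which means that $\psi^\circ\in\LS$ is
not valid on $\dn w$. This is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that closure under substitution, decidability and maximality with
respect to the disjunction property are compatible. The undecidability of
Medvedev's logic is therefore not a consequence of its maximality. Our examples
come from a team semantics with delayed requirements on subteams. This semantics
can be made to agree with the ordinary one over any fixed finite set of atoms,
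and it supports a terminating labelled calculus over infinitely many.

Two questions are not settled here. The first is whether some maximal
constructive logic is finitely axiomatizable; by Proposition~\ref{prop:nonfa},
none of ours is. The second is whether some maximal constructive logic is
decidable in polynomial space, as $\IPC$ is. The lower bound in
Appendix~\ref{app:complexity} rests on the presence of all two-element subteams in
large teams, so it would be natural to look for a construction that avoids them.

\appendix

\section{Supplement to the Proof of Theorem~\ref{thm:dec}}\label{app:complexity}

\emph{Upper bound.} Let $\varphi$ have $n$ subformulas, and let $t:=t(n)$. To
verify that $\varphi\notin\LS$, guess a nested team $w$ of size less than $M_n$,
represented by its membership graph, together with a valuation on $\dn w$. Then
check that $\varphi$ fails at $w$ and that $w$ is admissible. For the latter, list
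the subteams of $w$ and all members of $\U(b(w))$ of size at most $t$. By
Lemma~\ref{lem:gap}(i), the list has at most $M_n+N_tM_n^{\,t}=2^{n^{O(1)}}$
entries. All entries have size less than $N_{t+1}$, so Definition~\ref{def:adm},
applied to an entry, refers only to entries that are smaller or belong to $\Seed$.
We can therefore determine the admissible entries in order of size, in time
$2^{n^{O(1)}}$.

\medskip\noindent
\emph{Lower bound.} A \emph{dependency quantified Boolean formula} consists of
atoms $x_1,\dots,x_k$ and $y_1,\dots,y_m$, sets
$D_1,\dots,D_m\subseteq\{x_1,\dots,x_k\}$, and a classical formula $\beta$ in
these atoms. It is \emph{true} if each $y_j$ can be chosen as a function of the
values of $D_j$ so that $\beta$ holds under all assignments to $x_1,\dots,x_k$.
Deciding truth is \NEXP-complete~\cite{pra}. Truth is equivalent to the existence
of a set $T$ of classical valuations such that
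\begin{itemize}
\item[(a)] every member of $T$ satisfies $\beta$;
\item[(b)] for each $j$, members of $T$ that agree on $D_j$ agree on $y_j$;
\item[(c)] every assignment to $x_1,\dots,x_k$ extends to a member of $T$.
\end{itemize}
By adding dummy atoms $x_i$, we may assume that $2^k>\max(s,N_3)$. Write $?p$ for
$\neg\neg p\vee\neg p$. Under any valuation, a nested team satisfies $?p$ iff its
worlds agree on $p$. Take new atoms $r_1,\dots,r_k$, put $r_0:=\bot$, and define
\begin{align*}
\gamma_i&:=(\neg\neg x_i\to r_{i-1})\vee(\neg x_i\to r_{i-1}),\\
\eta&:=\neg\neg\beta\ \wedge\
\bigwedge_{j=1}^m\Bigl(\bigl(\textstyle\bigwedge_{x\in D_j}{?x}\bigr)\to{?y_j}\Bigr)
\ \wedge\ \displaystyle\bigwedge_{i=1}^k(\gamma_i\to r_i).
\end{align*}
The formula $\eta\to r_k$ can be computed in polynomial time. We show that the
instance is true iff $(\eta\to r_k)\notin\LS$.

Suppose first that, under some valuation, an admissible $w$ satisfies $\eta$ but
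not $r_k$. Let $T$ be the set of classical valuations determined by the worlds of
$w$. Then (a) holds. We claim that, if $v\sub w$ refutes $r_i$, then the worlds of
$v$ realize all assignments to $x_1,\dots,x_i$. This is trivial for $i=0$. For
$i>0$, the team $v$ refutes $\gamma_i$. So it has two subteams refuting $r_{i-1}$,
one in whose worlds $x_i$ is always true and one in whose worlds it is always
false, and the claim follows by induction. Hence (c) holds, and
$\sz{w}\ge2^k>\max(s,N_3)$. For distinct $a,a'\in b(w)$, the team $\{a,a'\}$ is
admissible, since all members of $\U(\{a,a'\})$ are among its subteams. Its size
is $3$, so it is a subteam of $w$ by (A2). Applying the middle conjunct of $\eta$
to these subteams gives (b).

Conversely, let $T$ satisfy (a)--(c), and identify its members with worlds. On the
downset $\Adm\cap\U(T)$, interpret the $x_i$ and $y_j$ by the team valuation.
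Successively let $r_i$ hold exactly where $\gamma_i$ holds. By (a) and (b), $\eta$
holds everywhere on this downset. We claim that, for each $i\le k$ and each
assignment $e$ to $x_{i+1},\dots,x_k$, some team in this downset refutes $r_i$ and
has only worlds that extend $e$. For $i=0$, take a world given by (c). For $i>0$,
take the teams obtained inductively for the two extensions of $e$ to $x_i$. Their
upper bound from Lemma~\ref{lem:upper} has no further worlds, and it refutes both
disjuncts of $\gamma_i$. The case $i=k$ gives an admissible team that refutes
$\eta\to r_k$. \qed

\section{Proof of Theorem~\ref{thm:approx}(iii)}\label{app:approx}

We may assume that $\Phi$ is closed under subformulas. Let $P$ be a finite
non-empty set containing its atoms, let $X$ be as in Section~\ref{sec:max}, and
let $\Theta$ be the set of formulas over $P$ that belong to $L^\neg$. For
$f:X\to X$, define a substitution by
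\[
\sigma_f(p):=\neg\bigvee\{\alpha_a\mid a\in X,\ f(a)(p)=0\}\qquad(p\in P).
\]
For $u\in\U(X)$, we have $u\Vdash\sigma_f(p)$ iff $\hat fu\Vdash p$. Hence
$u\Vdash\sigma_f\varphi$ iff $\hat fu\Vdash\varphi$, for every $\varphi$ over $P$.
Since each $\sigma_f(p)$ is a negation, $(\sigma_f\varphi)^\circ$ is
intuitionistically equivalent to a substitution instance of $\varphi^\circ$. So
$\Theta$ is closed under each $\sigma_f$.

Consider the finite set
\[
\Psi:=\Phi\cup\{\sigma_f\varphi\mid\varphi\in\Phi,\ f:X\to X\}
\cup\{\neg\alpha_a\mid a\in X\}.
\]
No $\neg\alpha_a$ belongs to $\Theta$. By the disjunction property, the formula
$\bigwedge(\Psi\cap\Theta)\to\bigvee(\Psi\setminus\Theta)$ is not in $L^\neg$, and
hence not in $\IPC^\neg$. By Lemma~\ref{lem:negative}(ii), some $\rho\in\U(X)$
satisfies exactly those members of $\Psi$ that lie in $\Theta$. In particular,
$b(\rho)=X$. For $\varphi\in\Phi$ and $f,g:X\to X$, we have:
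\begin{equation}\label{eq:mono}
\text{if $g[X]\subseteq f[X]$ and $\hat f\rho\Vdash\varphi$, then
$\hat g\rho\Vdash\varphi$.}
\end{equation}
To see this, write $g=f\circ e$ with $e:X\to X$. From $\rho\Vdash\sigma_f\varphi$,
we get $\sigma_f\varphi\in\Theta$, and so $\sigma_e(\sigma_f\varphi)\in\Theta$.
The last formula holds at the same members of $\U(X)$ as $\sigma_g\varphi$. By
Lemma~\ref{lem:negative}(ii) and modus ponens, $\sigma_g\varphi\in\Theta$. Hence
$\rho\Vdash\sigma_g\varphi$, which proves \eqref{eq:mono}.

Let $\Seed:=\{\hat gv\mid v\sub\rho,\ g:X\to\Omega\}$. This is a seed, since
renamings are p-morphisms, are closed under composition and do not increase size.
We prove the following by induction on $\sz{u}$.
\begin{quote}
If $u\in\U(X)$ is admissible and $f:X\to X$ satisfies $b(u)\subseteq f[X]$, then
every $\varphi\in\Phi$ that holds at $\hat f\rho$ also holds at $u$.
\end{quote}

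\emph{Case 1:} $u\in\Seed$, say $u=\hat gv$ with $v\sub\rho$. By changing $g$
outside $b(v)$, we may assume that $g[X]=b(u)$. Since $u\sub\hat g\rho$, the claim
follows from \eqref{eq:mono} and persistence.

\emph{Case 2:} $u\notin\Seed$. Choose $g:X\to X$ with $g[X]=b(u)$, and put
$\rho':=\hat g\rho$. Then $\rho'\in\Seed$ and $b(\rho')=b(u)$, so $\rho'\sub u$ by
(A2). By \eqref{eq:mono}, it suffices to show that every $\varphi\in\Phi$ true at
$\rho'$ is true at $u$. We use a subinduction on $\varphi$. For atoms, this holds
because the two bases coincide. The cases of $\bot$, $\wedge$ and $\vee$ are
immediate. Suppose that $\rho'\Vdash\psi\to\chi$. By the main induction
hypothesis, applied with $g$, all proper subteams of $u$ satisfy $\psi\to\chi$. If
$u$ itself satisfies $\psi$, then so does $\rho'$. Then $\rho'\Vdash\chi$, and
$u\Vdash\chi$ by the subinduction hypothesis. Thus $u\Vdash\psi\to\chi$.

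Now take $f$ to be the identity. Every member of $\Phi\cap\Theta$ holds at $\rho$,
and therefore at all admissible teams in $\U(X)$. Every member of
$\Phi\setminus\Theta$ fails at the admissible team $\rho$. By
Lemma~\ref{lem:negative}(i), $\LS^\neg\cap\Phi=L^\neg\cap\Phi$. \qed

\begin{thebibliography}{99}\small

\bibitem{ak} R.~N. Almeida \& S.~B. Knudstorp (2026): \emph{Medvedev logic is
undecidable}. arXiv:2609.13359.

\bibitem{aiy} A. Anttila, R. Iemhoff \& F. Yang (2025): \emph{A deep-inference
sequent calculus for basic propositional team logic (without delving too deep)}.
arXiv:2508.07509.

\bibitem{bgmy} F. Barbero, M. Girlando, V. M\"uller \& F. Yang (2026):
\emph{Labelled sequent calculi for propositional team logics}. Advances in Modal
Logic 2026. arXiv:2606.31860.

\bibitem{chagrov} A.~V. Chagrov (1992): \emph{The cardinality of the set of
maximal intermediate logics with the disjunction property is of continuum}.
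Matematicheskie Zametki 51 (in Russian).

\bibitem{cz91} A. Chagrov \& M. Zakharyaschev (1991): \emph{The disjunction
property of intermediate propositional logics}. Studia Logica 50, pp.~189--216.

\bibitem{cz97} A. Chagrov \& M. Zakharyaschev (1997): \emph{Modal Logic}. Oxford
University Press.

\bibitem{cr} I. Ciardelli \& F. Roelofsen (2011): \emph{Inquisitive logic}.
Journal of Philosophical Logic 40, pp.~55--94.

\bibitem{fm93} M. Ferrari \& P. Miglioli (1993): \emph{Counting the maximal
intermediate constructive logics}. Journal of Symbolic Logic 58, pp.~1365--1401.

\bibitem{fm95} M. Ferrari \& P. Miglioli (1995): \emph{A method to single out
maximal propositional logics with the disjunction property I, II}. Annals of Pure
and Applied Logic 76, pp.~1--46 and 117--168.

\bibitem{gq} G. Grilletti \& D.~E. Quadrellaro (2023): \emph{Esakia duals of
regular Heyting algebras}. arXiv:2303.11246.

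\bibitem{dejongh} D.~H.~J. de Jongh (1968): \emph{Investigations on the
Intuitionistic Propositional Calculus}. Ph.D. thesis, University of Wisconsin.

\bibitem{kirk} R.~E. Kirk (1982): \emph{A result on propositional logics having
the disjunction property}. Notre Dame Journal of Formal Logic 23, pp.~71--74.

\bibitem{kp} G. Kreisel \& H. Putnam (1957): \emph{Eine
Unableitbarkeitsbeweismethode f\"ur den intuitionistischen Aussagenkalk\"ul}.
Archiv f\"ur mathematische Logik und Grundlagenforschung 3, pp.~74--78.

\bibitem{levin} L.~A. Levin (1969): \emph{Some syntactic theorems on the calculus
of finite problems of Ju.~T. Medvedev}. Soviet Mathematics Doklady 10,
pp.~288--290.

\bibitem{luk} J. {\L}ukasiewicz (1952): \emph{On the intuitionistic theory of
deduction}. Indagationes Mathematicae 14, pp.~202--212.

\bibitem{maksimova} L.~L. Maksimova (1986): \emph{On maximal intermediate logics
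with the disjunction property}. Studia Logica 45, pp.~69--75.

\bibitem{mmoqu} P. Miglioli, U. Moscato, M. Ornaghi, S. Quazza \& G. Usberti
(1989): \emph{Some results on intermediate constructive logics}. Notre Dame
Journal of Formal Logic 30, pp.~543--562.

\bibitem{pawlowski} P. Pawlowski (2026): \emph{Medvedev logic is not decidable.
It is $\Pi^0_1$-complete. Who would have guessed?} arXiv:2609.11576.

\bibitem{pra} G. Peterson, J. Reif \& S. Azhar (2001): \emph{Lower bounds for
multiplayer noncooperative games of incomplete information}. Computers \&
Mathematics with Applications 41, pp.~957--992.

\bibitem{prenosil} A. P\v{r}enosil (2024): \emph{Levin's and Prucnal's theorems
on Medvedev's logic of finite problems}. arXiv:2404.04349.

\bibitem{virtema} J. Virtema (2014): \emph{Complexity of validity for
propositional dependence logics}. arXiv:1406.6259.

\bibitem{yv} F. Yang \& J. V\"a\"an\"anen (2016): \emph{Propositional logics of
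dependence}. Annals of Pure and Applied Logic 167, pp.~557--589.

\end{thebibliography}
\end{document}
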